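\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\df}{\stackrel{def.}{=}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title{Elementary Solutions Of A Class Of Nonlinear Differential Equations In Cosmology: An Exact Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Ambroise and Williams solved the equation $\dot y^2=f(y)/y^{2n}$, with $f$ a quartic, in Weierstrass and theta functions for $n\leq 2$. We write out the solution for every $n$, and we enumerate the cases in which it reduces to elementary functions. For $n\geq 3$ the non-degenerate cases are either algebraic, and finite in number up to scaling, or they are attached to a torsion order $N$. Those of order $N\geq 3$ are the zeros of a modular form of weight $n(n-2)$. We obtain a closed formula for their number, with multiplicities, and we show that all multiplicities equal one when $N$ is large. For each $n\geq 3$ infinitely many of these quartics are real. An application to multi-fluid cosmology is given.
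\end{abstract}

\noindent PACS: 02.30.Gp, 02.30.Hq, 04.20.Jb

\section{Introduction}

In his 1933 study of spherically symmetric dust, G. Lemaitre \cite{Lem} integrated the equation
\begin{equation}\label{lem}
\dot R^2=2E+\frac{2M}{R}+\frac{\Lambda}{3}R^2
\end{equation}
by means of Weierstrass functions. Here $R$ is the radius of a shell, $E$ and $M$ are constant along the shell, and $\Lambda$ is the cosmological constant. J. D'Ambroise and F. Williams \cite{DW1, DW2} placed \eqref{lem}, together with equations for charged dust, Bianchi models and Bose-Einstein condensates, in the family
\begin{equation}\label{main}
\dot y(t)^2=\frac{f(y(t))}{y(t)^{2n}},
\end{equation}
where $f$ is a quartic polynomial and $n\geq0$ is an integer. For $n=1,2$ they expressed $y$ and $t$ in terms of theta functions of a parameter, and they discussed the modular behavior of $y$. For $n\geq 3$ they left $t$ as an integral.

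A natural question about such a solution is whether the higher functions in it are really needed. Call $f$ \emph{elementary} (for the exponent $n$) if
\begin{equation}\label{int}
t=\int\frac{y^n\,dy}{\sqrt{f(y)}}
\end{equation}
is an elementary function of $y$, in the sense of Liouville. If $f$ has a repeated root it is always elementary, so the question concerns quartics with distinct roots.

In cosmology the standard test is Chebyshev's theorem, which applies to binomials; see S. Chen, G. Gibbons, Y. Li and Y. Yang \cite{CGLY}, and the review \cite{FJD} of V. Faraoni, S. Jose and S. Dussault. The case $n=1$ of \eqref{int} goes back to Abel, Chebyshev and Zolotarev. There the elementary quartics form one-parameter families, attached to points of finite order on elliptic curves \cite{PvdP}. For larger $n$, a single given integral can be tested by the Risch algorithm, and symmetries provide sufficient conditions; the recent paper \cite{Blake} of S. Blake discusses both. D. Masser and U. Zannier \cite{MZ} determined when a one-parameter family of algebraic integrands has only finitely many elementary members. These results do not say how many quartics are elementary for a given $n\geq 3$, and we know of no earlier answer to that question.

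The present paper supplies one. (i) We solve \eqref{main} in theta functions for every $n$, with explicit coefficients (Theorem \ref{thm:sol}). (ii) Each elementary quartic for which $t$ is not algebraic has a finite order $N$, and we count the elementary quartics of each order (Theorem \ref{thm:count}). For $n,N\geq3$ their number, up to scaling and suitably weighted, is
\begin{equation}\label{Ln}
L_n(N)\df\frac{n(n-2)}{24}\,\Psi(N)-
\begin{cases}\frac12\varphi(N/2)& n \text{ odd and } N \text{ even},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
Here $\varphi$ is Euler's function and $\Psi(N)\df N^2\prod_{\ell\mid N}(1-\ell^{-2})$, the product being over primes. (iii) For each $n$ and all large $N$ the weights are all $1$, so that there are exactly $L_n(N)$ such quartics (Theorem \ref{thm:simple}). (iv) For each $n\geq3$ infinitely many elementary quartics are real and not even, but none of these has four real roots (Theorem \ref{thm:real}).

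The main results are (ii) and (iii). Item (i) and the criterion of section 3 are applications of classical methods. The idea of counting by the valence formula, applied to a polynomial in Hecke's Eisenstein series of weight one, comes from the work of S. Dahmen \cite{Dah} and of C.-S. Lin and C.-L. Wang \cite{LW} on Lam\'e equations. D. Oganesyan \cite{Og} counted Belyi functions with one zero and one pole on elliptic curves in a related way. The modular forms used here are different, and most of the work lies in finding their orders at the cusps and in proving that their zeros are simple. For the latter we use a theorem of H. Schmidt \cite{Sch}.

Examples are given in section 6. Appendix A lists the formulas for Weierstrass functions that we need, and Appendix B contains the computation at the cusps.

\section{The Solution of (1.2) in Theta Functions for Every $n$}

A constant factor in $f$ only rescales $t$. From now on, therefore, a \emph{quartic} is a monic polynomial
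\[
f(y)=y^4+4a_1y^3+6a_2y^2+4a_3y+a_4
\]
with complex coefficients and distinct roots. Put $\xi\df-a_1$ and $x\df y-\xi$, and define $p,p_1,g_2,g_3$ by
\begin{equation}\label{F}
f(y)=F(x)=x^4-6px^2+4p_1x+g_2-3p^2,\qquad g_3\df4p^3-g_2p-p_1^2 .
\end{equation}
Then $g_2,g_3$ are the usual invariants of $f$, so that $\Delta\df g_2^3-27g_3^2\neq0$. There is a unique lattice $\LL=\Z\omega_1+\Z\omega_2$ with these invariants, and a unique non-zero point $v\in\C/\LL$ with
\[
\wp(v)=p,\qquad \wp'(v)=p_1.
\]
In this way quartics correspond bijectively to triples $(\LL,v,\xi)$. The \emph{order} of $f$ is the order, finite or infinite, of $v$ in $\C/\LL$.

For $\lambda\neq0$ the quartic $f_\lambda(y)\df\lambda^4f(y/\lambda)$ corresponds to $(\lambda^{-1}\LL,\lambda^{-1}v,\lambda\xi)$. We say that $f$ and $f_\lambda$ belong to the same \emph{class}, and we set $\Aut f\df\{\lambda: f_\lambda=f\}$. Under this scaling $\xi,p,p_1,g_2$ have \emph{weights} $1,2,3,4$.

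For a polynomial $P$ let $DP\df fP'+\frac12f'P$, so that $(P\sqrt f)'=DP/\sqrt f$. Then
\begin{equation}\label{Dx}
Dx^k=(k+2)x^{k+3}-6(k+1)p\,x^{k+1}+(4k+2)p_1x^k+k(g_2-3p^2)x^{k-1}.
\end{equation}
It follows that there is a unique decomposition
\begin{equation}\label{dec}
y^n=\alpha_n+\gamma_nx+\beta_n(x^2-p)+DP_n ,
\end{equation}
with $P_n$ a polynomial. This holds also when $\Delta=0$. The coefficients $\alpha_n,\gamma_n,\beta_n$ and the value of $P_n$ at $y=0$ lie in $\Q[\xi,p,p_1,g_2]$. They are homogeneous of weights $n$, $n-1$, $n-2$ and $n-3$ respectively. The decomposition of $x^k$ does not involve $\xi$, so expanding $(x+\xi)^n$ gives the leading terms in $\xi$,
\begin{equation}\label{lead}
\alpha_n=\xi^n+\cdots,\qquad \gamma_n=n\xi^{n-1}+\cdots,\qquad \beta_n=\tbinom n2\xi^{n-2}+\cdots,
\end{equation}
and also $\partial_\xi(\alpha_n,\beta_n,\gamma_n)=n(\alpha_{n-1},\beta_{n-1},\gamma_{n-1})$.

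Define numbers $c_k$ by
\begin{equation}\label{ck}
\sum_{k\geq0}c_ku^k\df(1+4a_1u+6a_2u^2+4a_3u^3+a_4u^4)^{-1/2},\qquad c_0=1.
\end{equation}
With the notation of Appendix A, write $\vartheta(w)\df\theta(w/\omega_1,\tau)$ and $\Theta\df\vartheta'/\vartheta$.

\begin{theorem}\label{thm:sol}
For every $n\geq1$, equation \eqref{main} has the parametric solution
\begin{align}
y&=\xi+\Theta(w+v)-\Theta(w)-\Theta(v),\label{ysol}\\
t&=P_n(y)\frac{dy}{dw}+\Big[\alpha_n-\gamma_n\Theta(v)-\frac{4\eta_1}{\omega_1}\beta_n\Big]w\nonumber\\
&\qquad-\beta_n\big[\Theta(w+v)+\Theta(w)\big]+\gamma_n\log\frac{\vartheta(w+v)}{\vartheta(w)}+\delta,\label{tsol}
\end{align}
where $\delta$ is a constant and, with sums over $j,k\geq0$,
\begin{equation}\label{coef}
\begin{gathered}
P_n(y)=\sum_{j+k\leq n-3}\frac{c_jc_k}{n-1-k}\,y^{n-3-j-k},\qquad
\beta_n=\sum_{j+k=n-2}\frac{c_jc_k}{j+1},\\
\gamma_n=c_{n-1},\qquad \alpha_n=\gamma_n\xi-\beta_n(\xi^2-p)-a_4P_n'(0)-2a_3P_n(0).
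\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Let $x(w)\df\zeta(w+v)-\zeta(w)-\zeta(v)$. Then $x'=\wp(w)-\wp(w+v)$, and the addition formulas \eqref{add} give
\[
x^2-p=\wp(w)+\wp(w+v),\qquad \wp'(w)=p_1+2xu,
\]
where $u\df\wp(w)-p$. Substituting the second relation in the differential equation of $\wp$, we get $4u^2+4(3p-x^2)u=4p_1x-12p^2+g_2$. Since $x'=2u+3p-x^2$, this says that $x'^2=F(x)$.

Hence $y=\xi+x(w)$ solves \eqref{main} when $dt/dw=y^n$. The four terms of \eqref{dec} have the primitives
\[
\alpha_nw,\quad \gamma_n\Big[\log\frac{\sigma(w+v)}{\sigma(w)}-\zeta(v)w\Big],\quad -\beta_n[\zeta(w+v)+\zeta(w)],\quad P_n(y)\frac{dy}{dw}.
\]
Formula \eqref{sigth} now gives \eqref{ysol} and \eqref{tsol}.

Next divide \eqref{dec} by $\sqrt f$ and expand at $y=\infty$:
\[
\sum_{k\geq0}c_ky^{n-2-k}=(P_n\sqrt f)'+\beta_n+\frac{\gamma_n}{y}+O(y^{-2}).
\]
The coefficient of $1/y$ gives $\gamma_n$. Integration then gives
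\[
\sum_{k\leq n-2}\frac{c_k}{n-1-k}\,y^{n-1-k}=P_n\sqrt f+\beta_ny+O(1).
\]
Multiplying by $f^{-1/2}=\sum c_jy^{-j-2}$, we read off $P_n$ and $\beta_n$. Finally $\alpha_n$ is found by setting $y=0$ in \eqref{dec}.
\end{proof}

\section{A Criterion for an Elementary Solution of (1.2)}

Write $v=r\omega_1+s\omega_2$ with $r,s$ real. Following Hecke \cite{Hecke}, set
\begin{equation}\label{Z}
Z\df\zeta(v)-2r\eta_1-2s\eta_2 .
\end{equation}
This number depends only on $\LL$ and on $v$ modulo $\LL$, and it has weight $1$. If $v$ has finite order $N$, then by \eqref{quasi} the function
\[
g(w)\df\Big[\frac{\sigma(w+v)}{\sigma(w)}\Big]^Ne^{-2N(r\eta_1+s\eta_2)w}
\]
is elliptic. Its divisor is $N(-v)-N(0)$, and
\begin{equation}\label{dlog}
\frac{dg}{g}=N(x+Z)\,dw .
\end{equation}
The points $w=0,-v$ are the poles of $y$. Thus $g=U(y)+V(y)\sqrt f$ for polynomials $U,V$, where $\sqrt f=dy/dw$. The polynomial $U^2-fV^2$ has no zeros, and so it is a non-zero constant.

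\begin{proposition}\label{prop:crit}
The quartic $f$ is elementary if and only if at least one of the following holds:

{\rm(a)} $\alpha_n=\beta_n=\gamma_n=0$. In this case $t=P_n\sqrt f+\delta$.

{\rm(b)} $f$ has finite order $N$, and $\alpha_n-Z\gamma_n=\beta_n=0$. In this case
\begin{equation}\label{elem}
t=P_n\sqrt f+\frac{\gamma_n}{N}\log\big(U+V\sqrt f\big)+\delta .
\end{equation}
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{dec} and \eqref{dlog}. Suppose that $f$ is elementary. By Liouville's theorem \cite{Ros} there are elliptic functions $h,h_i$ and constants $b_i$ such that
\[
\big[\alpha_n+\gamma_nx+\beta_n(x^2-p)\big]dw=dh+\sum_ib_i\frac{dh_i}{h_i}.
\]
We may take the $b_i$ linearly independent over $\Q$. Comparing residues, we see that each $h_i$ has zeros and poles only at $0$ and $-v$. Then $h$ has at most simple poles at these points and no others, so $dh=\kappa\,dx$ for a constant $\kappa$. The double poles at $0$ and $-v$ give $\beta_n=\kappa$ and $\beta_n=-\kappa$. Hence $\beta_n=0$ and $dh=0$.

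If every $h_i$ is constant we have (a). Otherwise $v$ has finite order, and every $dh_i/h_i$ is a multiple of $dg/g$. Then $\alpha_n+\gamma_nx$ is a multiple of $x+Z$, which gives (b).
\end{proof}

For $n=0$ and $n=2$ no quartic is elementary, because $(\alpha_0,\gamma_0)=(1,0)$ and $\beta_2=1$. For $n=1$ we recover the classical condition that $v$ have finite order and $\xi=Z$. From here on $n\geq3$.

Call $f$ \emph{algebraic} in case (a). This case is an instance of the known correspondence between polynomials and trees \cite[section 2.2]{LZ}. The map $T\mapsto T^{-1}([0,1])$ is a bijection from polynomials with critical values in $\{0,1\}$, taken up to an affine change of variable, onto bicolored plane trees. The degrees of the vertices are the multiplicities of the roots of $T$ and $T-1$. Affine symmetries of $T$ correspond to automorphisms of the tree, and complex conjugation corresponds to reflection.

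\begin{proposition}\label{prop:alg}
If $f$ is algebraic then $f(0)P_n(0)\neq0$. The classes of algebraic quartics correspond bijectively to the necklaces with $4$ black and $n-3$ white beads, taken up to rotation, and
\begin{equation}\label{algcount}
\sum_{f\ \mathrm{algebraic}}\frac1{|\Aut f|}=\frac{n(n-1)(n-2)}{24}.
\end{equation}
\end{proposition}

\begin{proof}
Let $DP=y^n$, where $\deg P=n-3$, and put $T\df P^2f$. Then $T'=2y^nP$. At a root of $T$, let $P$ and $f$ vanish to orders $k$ and $m\leq1$. If the root is $0$ then $2k+m-1=n+k$, which contradicts $k\leq n-3$. So $T(0)\neq0$, and at each root $2k+m-1=k$.

Thus $T$ has $4$ simple roots and $n-3$ double roots. Its only other critical point is $0$, where its local degree is $n+1$. The tree of $T/T(0)$ is therefore a star with center $0$ and $n+1$ legs, four of length one and the rest of length two. Such a star is a necklace.

Conversely, take the polynomial of such a star, with the center placed at $0$. It has the form $P^2f$ with $f$ a quartic, and its derivative is a constant multiple of $y^nP$. So $DP$ is a non-zero multiple of $y^n$, and $f$ is algebraic. The group $\Aut f$ is the rotation group of the necklace, and hence the sum in \eqref{algcount} is $\binom{n+1}{4}/(n+1)$.
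\end{proof}

The same argument covers a cubic $f$ with distinct roots. The differential in \eqref{int} then has no residues, so by Liouville's theorem its integral is elementary only if it is $P\sqrt f$ plus a constant. The classes correspond to necklaces with $3$ black and $n-2$ white beads. For polynomials of degree at most four, only case (b) remains to be enumerated.

\section{A Modular Form and the Number of Elementary Solutions}

Regard $Z$ for the moment as an independent variable of weight $1$, and set
\[
A_n\df\alpha_n-Z\gamma_n,\qquad B_n\df\beta_n,\qquad R_n\df\mathrm{Res}_\xi(A_n,B_n)\in\Q[Z,p,p_1,g_2].
\]
By \eqref{lead}, $A_n$ and $B_n$ have degrees $n$ and $n-2$ in $\xi$, with constant leading coefficients. The resultant $R_n$ is therefore homogeneous of weight $n(n-2)$.

Given a real pair $(r,s)\notin\Z^2$ and $\tau$ in the upper half-plane, we evaluate $Z,p,p_1,g_2$ at
\begin{equation}\label{norm}
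\omega_1=\pi i,\qquad \omega_2=\pi i\tau,\qquad v=r\omega_1+s\omega_2 .
\end{equation}
Then $A_n,B_n$ become holomorphic functions $A,B$ of $(\tau,\xi)$, and $R_n$ becomes a holomorphic function $R(r,s;\tau)$ of $\tau$. We let $k\df n(n-2)$.

One \emph{exceptional case} needs a different convention, namely $n$ odd with $(2r,2s)\in\Z^2$. Here $p_1=Z=0$, so $A_n$ and $B_n$, which have odd weight, are divisible by $\xi$. The common root $\xi=0$ gives the even quartics $y^4+6a_2y^2+a_4$, all of which are elementary for odd $n$. In this case $A,B$ will denote $A_n/\xi$, $B_n/\xi$, $R$ will denote their resultant, and $k\df(n-1)(n-3)$.

In either case, homogeneity gives the modular property
\begin{equation}\label{mod}
R\Big(r,s;\frac{a\tau+b}{c\tau+d}\Big)=(c\tau+d)^k\,R(dr+bs,\,cr+as;\,\tau)
\end{equation}
for integers $a,b,c,d$ with $ad-bc=1$. The behavior at infinity is given by the next lemma, which is proved in Appendix B. Together with \eqref{mod} it shows that $R(1/N,0;\tau)$ is a non-zero modular form of weight $k$ for $\Gamma_1(N)$.

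\begin{lemma}\label{lem:cusp}
Let $0\leq r,s<1$, with $(r,s)\neq(0,0)$.

{\rm(a)} If $n$ is odd, $s=\frac12$ and $r\neq0,\frac12$, then $R(r,s;\tau)$ is a holomorphic function of $q\df e^{\pi i\tau}$ with a simple zero at $q=0$.

{\rm(b)} In all other cases $R(r,s;\tau)$ has a finite, non-zero limit as $\mathrm{Im}\,\tau\to\infty$.

{\rm(c)} The discriminant of $B_n$ with respect to $\xi$ is not the zero polynomial.
\end{lemma}

Let $\mathcal E_n(N)$ be the set of classes of elementary quartics of order $N$, with the even quartics omitted when $n$ is odd. (Even quartics have order $2$.) By Proposition \ref{prop:crit}, its members are given by the common zeros $(\tau,\xi)$ of $A$ and $B$, for $(r,s)$ of order $N$ modulo $\Z^2$.

In the exceptional case we must check that no common zero has $\xi=0$. At such a zero $\alpha_{n-1}=\beta_{n-1}=0$, by the derivative formula after \eqref{lead}. This is impossible for $n=3$. For $n\geq5$, the quantities $\gamma_{n-1}$ and $P_{n-1}(0)$ vanish as well, since they have odd weight. That contradicts Proposition \ref{prop:alg}.

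Since $R\not\equiv0$, the common zeros are isolated. We define the \emph{multiplicity} $\mu(f)$ to be the intersection multiplicity of the curves $A=0$ and $B=0$ at the point $(\tau,\xi)$. A change of lattice basis acts biholomorphically on $(\tau,\xi)$ and multiplies $A,B$ by powers of $c\tau+d$. So $\mu(f)$ depends only on the class of $f$.

\begin{theorem}\label{thm:count}
Let $n\geq3$ and $N\geq2$. The set $\mathcal E_n(N)$ is finite, and
\begin{equation}\label{count}
\sum_{f\in\mathcal E_n(N)}\frac{\mu(f)}{|\Aut f|}=
\begin{cases}
(n-1)(n-3)/8& \text{if $n$ is odd and $N=2$},\\
L_n(N)&\text{otherwise},
\end{cases}
\end{equation}
with $L_n(N)$ as in \eqref{Ln}.
\end{theorem}

\begin{proof}
Let $M(\tau)\df\prod R(r,s;\tau)$, the product being over the $\Psi(N)$ pairs of order $N$ modulo $\Z^2$. By \eqref{mod} and Lemma \ref{lem:cusp}, $M$ is a non-zero modular form of weight $k\Psi(N)$ for $SL(2,\Z)$. Let $e_\tau\in\{2,4,6\}$ be the number of automorphisms of the lattice \eqref{norm}. The valence formula \cite[chapter VII]{Serre} states that
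\begin{equation}\label{val}
\ord_\infty M+\sum_\tau\frac{2}{e_\tau}\ord_\tau M=\frac{k\Psi(N)}{12},
\end{equation}
where $\tau$ runs over the upper half-plane modulo $SL(2,\Z)$, and $\ord_\infty$ is measured in $q^2=e^{2\pi i\tau}$.

Since $A$ is monic in $\xi$, the order of the resultant $R$ at $\tau$ is the sum of the intersection multiplicities at the common zeros $(\tau,\xi)$. Thus $\ord_\tau M$ is the sum of $\mu$ over all pairs $(v,\xi)$ that give members of $\mathcal E_n(N)$ on this lattice. Two pairs give the same class exactly when they differ by an automorphism of the lattice. Each class therefore occurs $e_\tau/|\Aut f|$ times. By \eqref{val}, the left side of \eqref{count} equals
\[
\frac{k\Psi(N)}{24}-\frac12\ord_\infty M .
\]

By Lemma \ref{lem:cusp}, $\ord_\infty M=0$ unless $n$ is odd and $N\geq4$ is even. In that event the factors that vanish at infinity are those with $(r,s)=(j/N,\frac12)$, where $0\leq j<N$ and $\gcd(j,N/2)=1$. There are $2\varphi(N/2)$ of them, each of order $\frac12$ in $q^2$. So $\ord_\infty M=\varphi(N/2)$. Since $\Psi(2)=3$, both cases of \eqref{count} follow.
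\end{proof}

For $N\geq4$ the group $\Aut f$ is trivial, because a non-trivial automorphism of a lattice fixes only points of order at most $3$. Multiplicities greater than $1$ do occur, as Example 2 will show. For each $n$, however, they occur only finitely often.

\begin{theorem}\label{thm:simple}
For each $n\geq3$ there is an $N_0(n)$ such that, if $N\geq N_0(n)$, then $\mu(f)=1$ for all $f\in\mathcal E_n(N)$, and there are exactly $L_n(N)$ classes of elementary quartics of order $N$.
\end{theorem}

We do not compute a value for $N_0(n)$. The proof uses the following result of Schmidt \cite{Sch}, which for a constant family is contained in the work of M. Hindry \cite{Hin}.

\medskip\noindent{\bf Schmidt's theorem.} \emph{Let $\mathcal G$ be an extension, by the additive group $\mathbb G_a$, of an elliptic scheme over an irreducible complex algebraic curve $C$. If a section of $\mathcal G$ takes torsion values at infinitely many points of $C$, then its value at the generic point lies in a proper algebraic subgroup of the generic fiber.}

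\begin{proof}[Proof of Theorem \ref{thm:simple}]
Take $N\geq4$.

\emph{Step 1. The condition $\mu>1$ is algebraic.} Let $\XX$ be the derivation of $\C[\xi,Z,p,p_1,g_2]$ with $\XX\xi=0$ and
\begin{equation}\label{X}
\begin{aligned}
\XX Z&=-2Zp-p_1,&\qquad \XX p&=2Zp_1+4p^2-\tfrac23g_2,\\
\XX p_1&=Z(12p^2-g_2)+6pp_1,&\XX g_2&=12g_3 .
\end{aligned}
\end{equation}
By Appendix A, this is how $-4(\eta_1\partial_{\omega_1}+\eta_2\partial_{\omega_2})$ acts when $r,s,\xi$ are held fixed. For a polynomial $H$ of weight $m$, Euler's identity and Legendre's relation then give
\begin{equation}\label{dtau}
\frac{4\pi i}{\omega_1^2}\,\partial_\tau H=\XX H-\frac{4\eta_1}{\omega_1}\,(mH-\xi\,\partial_\xi H).
\end{equation}
So at a common zero of $A$ and $B$, the Jacobian $\partial(A,B)/\partial(\tau,\xi)$ is a non-zero multiple of
\[
J\df(\XX A_n)\,\partial_\xi B_n-(\XX B_n)\,\partial_\xi A_n .
\]
Hence a quartic in $\mathcal E_n(N)$ with $\mu>1$ gives a point $(\xi,Z,p,p_1,g_2)$ of the variety
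\[
W\df\{A_n=B_n=J=0,\ \Delta\neq0\}\subset\C^5 .
\]
Call such a point \emph{multiple}. We must show that the multiple points have bounded order. Each irreducible component of $W$ is invariant under scaling. Its dimension is at most $3$, because forgetting $\xi$ maps it with finite fibers into the hypersurface $R_n=0$ of $\C^4$.

\emph{Step 2. A component $S$ of dimension $3$ contains no multiple point.} If $\gamma_n$ vanished on $S$, every point of $S$ would lie over an algebraic quartic. Proposition \ref{prop:alg} would then give $\dim S\leq2$. So $Z=\alpha_n/\gamma_n$ on a dense open part of $S$, and the projection of $S$ that forgets $Z$ has dimension $3$. By Lemma \ref{lem:cusp}(c), the set $B_n=\partial_\xi B_n=0$ in the space of $(\xi,p,p_1,g_2)$ has dimension at most $2$. Therefore $\gamma_n\,\partial_\xi B_n\neq0$ on a dense open part of $S$.

On that part $dA_n$ and $dB_n$ are independent, since $\partial_ZA_n=-\gamma_n$ and $\partial_ZB_n=0$. Their common kernel is thus the tangent space of $S$. The vector field
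\[
(\partial_\xi B_n)\,\XX-(\XX B_n)\,\partial_\xi
\]
sends $B_n$ to $0$ and $A_n$ to $J$. It is therefore tangent to $S$.

Let $Q$ be an irreducible factor of $R_n$ that vanishes on $S$. It is homogeneous, and tangency gives $\XX Q=0$ on $S$. The projection of $S$ that forgets $\xi$ is dense in the hypersurface $Q=0$, so $Q$ divides $\XX Q$. By \eqref{dtau}, for fixed $(r,s)$ the function $Q$ of $\tau$ satisfies a homogeneous linear differential equation of first order with a holomorphic coefficient. If $S$ contained a multiple point, this function would vanish at one $\tau$, and hence at all $\tau$. Then $R(r,s;\tau)\equiv0$, contrary to Lemma \ref{lem:cusp}.

\emph{Step 3. Components of dimension at most $2$.} Every point of $W$ can be scaled so that one of $p,p_1,g_2$ equals $1$. These three hyperplanes meet the remaining components in finitely many points and irreducible curves. Let $C$ be the normalization of one of the curves. Over $C$ we have the elliptic scheme with invariants $g_2,g_3$, and its section $v=(p,p_1)$.

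Let $\mathcal G$ be the universal vector extension of this scheme. Its fiber is the group of differentials with at most simple poles and integer residues, modulo the differentials $dh/h$. This is a non-split extension of the elliptic curve by $\mathbb G_a$, the projection being given by the residue divisor; see \cite{Col}. The differential
\[
(x+Z)\,dw=\Big(\frac12\,\frac{\wp'-p_1}{\wp-p}+Z\Big)\frac{d\wp}{\wp'}
\]
defines an algebraic section of $\mathcal G$ lying over $-v$. By \eqref{dlog}, this section is torsion at every multiple point.

Suppose that $C$ has infinitely many multiple points. By Schmidt's theorem, the section lies generically in a proper algebraic subgroup. In characteristic zero a proper subgroup that maps onto the elliptic curve would split the extension. So the subgroup has finite image, and $N_Cv=0$ on all of $C$ for some integer $N_C\geq1$. The orders of the multiple points of $C$ then divide $N_C$. Thus these orders are bounded whether or not the points are finite in number.
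\end{proof}

\section{Elementary Solutions with Real Coefficients}

The counts above are over $\C$, whereas a cosmological model requires a real $f$.

\begin{theorem}\label{thm:real}
Let $n\geq3$.

{\rm(a)} There are real elementary quartics of arbitrarily large finite order. They occur in every neighborhood of any real algebraic quartic that is not even.

{\rm(b)} A quartic with four real roots is elementary if and only if it is even and $n$ is odd.
\end{theorem}

\begin{proof}
(a) We first show that the map $f\mapsto(\alpha_n,\beta_n,\gamma_n)$ has rank $3$ at an algebraic quartic. Let $\hat f$, of degree at most $3$, be in the kernel of its differential. Let $\hat P$ be the corresponding variation of $P=P_n$. The leading coefficient of $P$ is always $1/(n-1)$, so $S\df f\hat P+\frac12P\hat f$ has degree at most $n$. Varying \eqref{dec} gives $D\hat P+\hat fP'+\frac12\hat f'P=0$, and hence
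\[
fS'-\tfrac12f'S=-\tfrac12y^n\hat f .
\]
Recall that $f(0)\neq0$. If $S\neq0$ and $S(0)=0$, the left side would vanish at $0$ to order less than $n$. So $S(0)=0$ forces $S=0$ and $\hat f=0$. The kernel therefore has dimension at most $1$, and it is spanned by the scaling direction $4f-yf'$.

Now let $f_*$ be real, algebraic and not even. By what was just shown, $(\alpha_n,\beta_n,\gamma_n)$ are local coordinates at $f_*$ on the set of real quartics with $f(0)=f_*(0)$. For real $f$ we have $\overline\LL=\LL$ and $\bar v\equiv v$, so $Z$ is real; it depends real-analytically on $f$. Hence $(\alpha_n-Z\gamma_n,\beta_n,\gamma_n)$ are also local coordinates. The equations $A_n=B_n=0$ thus define an arc through $f_*$, which we shorten so that it contains no even quartic.

Choose $\omega_1,\omega_2,v$ continuously along the arc. Conjugation acts on $\LL$ by a constant integer matrix of determinant $-1$, and $v-\bar v\in\LL$. So $(r,s)$ stays on a line defined over $\Q$. Suppose that $(r,s)$ were constant on a subarc. The common zeros of $A$ and $B$ are isolated, so the subarc would lie in one class. But a class has at most four members with $f(0)=f_*(0)$. Thus on every subarc $(r,s)$ covers a segment of a rational line. Such a segment contains rational points of arbitrarily large order, and these give elementary quartics by Proposition \ref{prop:crit}(b).

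For $n\geq4$ such an $f_*$ exists. The necklace with four consecutive black beads has no non-trivial rotation, so its quartic $f$ is not even. It has a mirror symmetry, so $\bar f=f_\lambda$ for some $\lambda$. Comparing constant terms gives $|\lambda|=1$, and then $f_{\sqrt\lambda}$ is real.

For $n=3$ we have $B_3=3\xi$, and $R_3$ is a multiple of $p_1+3pZ$. Take the real quartic of order $3$ displayed in Example 2. Its automorphism group is trivial and $L_3(3)=1$, so its multiplicity is $1$. It has $\Delta<0$, so we can choose $\omega_1$ real, $\tau=\frac12+ib$ and $v=r\omega_1$, with $b,r$ real. All data of this form, with $\xi=0$, give real quartics. The real function $p_1+3pZ$ of $(r,b)$ has a simple zero in $b$ at the given point. By the implicit function theorem it has a zero for every nearby $r$, and we take $r$ rational.

(b) We have seen that even quartics are elementary for odd $n$. Conversely, let $f$ be elementary, with roots $y_1<y_2<y_3<y_4$. The real polynomial $y^n-\gamma_nx-\alpha_n=DP_n$ has integral zero against $|f|^{-1/2}$ on each interval $(y_j,y_{j+1})$. So it has three distinct real roots. Hence $n$ is odd, $f$ is not algebraic, and we are in case (b) of Proposition \ref{prop:crit}.

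Since $U^2-fV^2$ is constant, $|g|$ has the same value at $y_2$ and $y_3$. Between these points $f>0$ and $dg/g$ is real, so its integral is zero. Therefore
\begin{equation}\label{gap}
\int_{y_2}^{y_3}\frac{y^n\,dy}{\sqrt f}=0 .
\end{equation}
Put $m=\frac12(y_2+y_3)$ and $m'=\frac12(y_1+y_4)$. Replacing $y$ by $-y$ if necessary, assume $m'\geq m$. The function $I(c)\df\int_{y_2}^{y_3}(y-c)^nf^{-1/2}dy$ is strictly decreasing, and $I(0)=0$ by \eqref{gap}.

If $m'=m$, then $f$ is symmetric about $m$ and $I(m)=0$. So $m=0$ and $f$ is even.

If $m'>m$, then $f(m-u)<f(m+u)$ for $0<u<y_3-m$, and so $I(m)<0$. Thus $m'>m>0$, and all the power sums $s_k=\sum_jy_j^k$ are positive. The series \eqref{ck} equals $\exp\sum_{k\geq1}s_ku^k/(2k)$, so every $c_k$ is positive. By \eqref{coef} we get $\beta_n>0$, a contradiction.
\end{proof}

\section{Some Applications}

\noindent{\bf Example 1.} The mean scale factor of the Bianchi V model of \cite{DW1, DW2} satisfies \eqref{main} with $n=2$. Here $P_2=0$, $\alpha_2=\xi^2+p$, $\beta_2=1$ and $\gamma_2=2\xi$, so that
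\[
t=\big[\xi^2+p-2\xi\zeta(v)\big]w-\zeta(w)-\zeta(w+v)+2\xi\log\frac{\sigma(w+v)}{\sigma(w)}+\delta .
\]
Time in this model is an elementary function of the scale factor only when $f$ has a repeated root. This agrees with the factor $n-2$ in \eqref{Ln}.\\

\noindent{\bf Example 2.} Let $n=3$. An elementary quartic has $\xi=0$, $P_3=\frac12$ and $\gamma_3=3p$. The only algebraic class is that of $y^4+1$. For $N=3,4,5,6,7,8$, formula \eqref{Ln} gives $L_3(N)=1,1,3,2,6,5$. Three solutions follow.
\begin{align*}
N=3:\quad& f=y^4-18y^2-36y-27,\qquad Z=1,\\
&U=y^3-3y^2-9y+9,\qquad V=y-3;\\[4pt]
N=4:\quad& f=y^4-24y^2-72y-72,\qquad Z=\tfrac32,\\
&U=y^4-6y^3-6y^2+36y+36,\qquad V=y^2-6y+6;\\[4pt]
N=6:\quad& f=y^4-12y^2-24y-12,\qquad Z=1,\\
&U=y^6-6y^5+36y^3-72y,\qquad V=y^4-6y^3+6y^2+12y-12 .
\end{align*}
In each case $U'=N(y+Z)V$, and $U^2-fV^2$ equals $324$, $3888$, $1728$ respectively. Thus
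\[
t=\tfrac12\sqrt f+\kappa\log\big(U+V\sqrt f\big)+\delta,\qquad \kappa=3,\,3,\,1 .
\]
By Theorem \ref{thm:count}, the first two are the only classes of orders $3$ and $4$. At $\xi=0$ we have
\[
J=-3\XX(p_1+3pZ)=-9\,(6p^2Z-g_2Z+pp_1+2Z^2p_1).
\]
This vanishes for the third quartic, where $(Z,p,p_1,g_2)=(1,2,-6,0)$. That quartic therefore has $\mu=2$, and its class is the only one of order $6$. In particular, Theorem \ref{thm:simple} cannot be extended to all $N\geq4$.\\

\noindent{\bf Example 3.} Consider a flat Friedmann universe with scale factor $a(t)$ and five non-interacting fluids, the $j^{th}$ of which has pressure $\epsilon_j$ times its density. In suitable units,
\[
\Big(\frac{\dot a}{a}\Big)^2=\sum_{j=0}^4\Omega_j\,a^{-3(1+\epsilon_j)} .
\]
Suppose that $3(1+\epsilon_j)=h(2n-2+j)$ for some $h>0$. After a rescaling of $t$, the function $y=a^h$ satisfies \eqref{main} with $f=\sum_j(\Omega_j/\Omega_0)\,y^{4-j}$. For instance, $n=4$ and $h=\frac12$ give $\epsilon_j=0,\frac16,\frac13,\frac12,\frac23$, a mixture that includes dust and radiation. Chebyshev's theorem does not apply when all five fluids are present.

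For $n=4$ there is one algebraic class, by Proposition \ref{prop:alg}:
\[
f_*=y^4+\tfrac45y^3+\tfrac35y^2+\tfrac25y+\tfrac15,\qquad t=\tfrac13(y-1)\sqrt{f_*}+\delta .
\]
There is also one class of order $2$, since $L_4(2)=1$:
\begin{gather*}
f=y^4+4y^3+15y^2+22y+13,\\
t=\tfrac13(y-5)\sqrt f+7\log\big[(y+1)^2+\tfrac92+\sqrt f\,\big]+\delta .
\end{gather*}
Both have positive coefficients. Theorem \ref{thm:real}(a), applied to $f_*$, gives infinitely many inequivalent universes with these five fluids, all densities positive, in which cosmic time is an elementary function of the scale factor.

\vspace{.3in}
\appendix
\noindent{\bf\Large Appendices}

\section{Formulas for the Weierstrass functions}

The facts in this appendix are classical; see \cite{WW}, and \cite{Hecke} for the expansion of $Z$. Let $\LL=\Z\omega_1+\Z\omega_2$, with $\tau=\omega_2/\omega_1$ in the upper half-plane, and let $\eta_j\df\zeta(\omega_j/2)$. Then $\wp'^2=4\wp^3-g_2\wp-g_3$, $\zeta'=-\wp$, $\sigma'/\sigma=\zeta$, and
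\begin{equation}\label{quasi}
\sigma(w+\omega_j)=-e^{\eta_j(2w+\omega_j)}\sigma(w),\qquad \eta_1\omega_2-\eta_2\omega_1=\pi i .
\end{equation}
The second equation is Legendre's relation. The addition formulas are
\begin{equation}\label{add}
\begin{aligned}
\zeta(w+v)-\zeta(w)-\zeta(v)&=\frac12\,\frac{\wp'(w)-\wp'(v)}{\wp(w)-\wp(v)},\\
[\zeta(w+v)-\zeta(w)-\zeta(v)]^2&=\wp(w+v)+\wp(w)+\wp(v).
\end{aligned}
\end{equation}
As in \cite{DW2}, let $q=e^{\pi i\tau}$ and $\theta(z,\tau)\df2\sum_{m\geq0}(-1)^mq^{(m+1/2)^2}\sin((2m+1)\pi z)$. Then
\begin{equation}\label{sigth}
\sigma(w)=\frac{\omega_1}{\theta'(0,\tau)}\,e^{\eta_1w^2/\omega_1}\,\theta(w/\omega_1,\tau).
\end{equation}

With the normalization \eqref{norm}, with $0\leq s<1$, and with $z\df e^{2\pi i(r+s\tau)}$,
\begin{equation}\label{qexp}
\begin{aligned}
Z&=2s-1-2\sum_{m\geq0}\frac{q^{2m}z}{1-q^{2m}z}+2\sum_{m\geq1}\frac{q^{2m}/z}{1-q^{2m}/z},\\
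p&=\frac13+4\sum_{m\in\Z}\frac{q^{2m}z}{(1-q^{2m}z)^2}-8\sum_{m\geq1}\frac{q^{2m}}{(1-q^{2m})^2},\\
p_1&=8\sum_{m\in\Z}\frac{q^{2m}z(1+q^{2m}z)}{(1-q^{2m}z)^3},\qquad g_2=\frac43+O(q^2).
\end{aligned}
\end{equation}

The operator $\XX=-4(\eta_1\partial_{\omega_1}+\eta_2\partial_{\omega_2})$ of Frobenius and Stickelberger \cite{FS} satisfies, for fixed $w$,
\begin{gather*}
\XX\wp=2\zeta\wp'+4\wp^2-\tfrac23g_2,\qquad \XX\zeta=-2\zeta\wp-\wp'+\tfrac16g_2w,\\
\XX g_2=12g_3,\qquad \XX\eta_j=\tfrac1{12}g_2\omega_j .
\end{gather*}
For fixed $(r,s)$ we have $\XX v=2(Z-\zeta(v))$ by \eqref{Z}. The chain rule then gives \eqref{X}.

\section{Proof of Lemma \ref{lem:cusp}}

By \eqref{qexp}, the quantities $Z,p,p_1,g_2$ have limits as $\mathrm{Im}\,\tau\to\infty$. We first prove the following statement, for every $n\geq2$.

\medskip\noindent{\bf Claim.} \emph{If the limiting polynomials $A_n$ and $B_n$ have a common root $\xi$, then $n$ is odd, $\xi=0$, and either $s=\frac12$ or $(r,s)=(\frac12,0)$.}

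\medskip
By \eqref{dec}, at a common root we have
\begin{equation}\label{common}
(x+\xi)^n=\gamma_n(x+Z)+DP_n .
\end{equation}

\emph{The case $s=0$.} Put $\chi=\pi r\in(0,\pi)$ and $c=\cot\chi$. After scaling by $\lambda=i$, the limits are $Z=c$, $p=c^2+\frac23$, $p_1=-2c(1+c^2)$ and $g_2=\frac43$. With $X\df x+c$, formula \eqref{F} becomes
\[
F=X^2G,\qquad G\df X^2-4cX-4 .
\]
For $S\df XP_n$ we have $DP_n=X(GS'+\frac12G'S)$. So $X$ divides the left side of \eqref{common}. Hence $\xi=c$, and
\[
X^{n-1}-\gamma_n=GS'+\tfrac12G'S .
\]
Substitute $X=2(\cos\psi+\cos\chi)/\sin\chi$, so that $G=-(dX/d\psi)^2$. The right side becomes the $\psi$-derivative of $-S\,dX/d\psi$, and this function vanishes at $\psi=0$, $\pi-\chi$ and $\pi$. Therefore $X^{n-1}$ has the same mean value $\gamma_n$ on $[0,\pi-\chi]$ and on $[\pi-\chi,\pi]$. That is,
\begin{equation}\label{means}
\int_0^1K(u,\pi-\chi)^{n-1}du=(-1)^{n-1}\int_0^1K(u,\chi)^{n-1}du,
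\end{equation}
where
\[
K(u,\chi)\df\cos u\chi-\cos\chi=2\sin\frac{(1+u)\chi}2\,\sin\frac{(1-u)\chi}2 .
\]
Since $K>0$ for $0<u<1$, the exponent $n$ must be odd. For $0<\kappa<1$ the difference
\[
\sin\kappa(\pi-\chi)-\sin\kappa\chi=2\cos\frac{\kappa\pi}2\,\sin\frac{\kappa(\pi-2\chi)}2
\]
has the sign of $\pi-2\chi$. So does $K(u,\pi-\chi)-K(u,\chi)$. Thus \eqref{means} forces $\chi=\pi/2$, which means $r=\frac12$ and $\xi=0$.

\medskip
\emph{The case $0<s<1$.} Now the limits are $F=(x^2-1)^2$ and $Z=2s-1$, and $DP=(x^2-1)[(x^2-1)P]'$. Let $\ell(x)$ be the linear function that agrees with $(x+\xi)^n$ at $x=\pm1$. By \eqref{dec},
\[
2B_n=\int_{-1}^1\frac{(x+\xi)^n-\ell(x)}{x^2-1}\,dx .
\]
Put $x=2u-1$ and $\lambda=(\xi-1)/(\xi+1)$. The binomial theorem and Euler's beta integral give
\begin{align*}
\frac{4B_n}{(\xi+1)^n}&=\int_0^1\frac{u+(1-u)\lambda^n-(u+(1-u)\lambda)^n}{u(1-u)}\,du\\
&=C(\lambda)+\lambda^nC(1/\lambda),\qquad\text{where } C(\lambda)\df\sum_{j=1}^{n-1}\frac{1-\lambda^j}{j}.
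\end{align*}
On the closed unit disk, $\mathrm{Re}\,C>0$ except at the simple zero $\lambda=1$. So $C=(1-\lambda)C_1$, where $C_1$ is a real polynomial of degree $n-2$ with no zeros in the closed disk. Moreover
\[
C(\lambda)+\lambda^nC(1/\lambda)=C(\lambda)\Big[1-\frac{\lambda^{n-1}C_1(1/\lambda)}{C_1(\lambda)}\Big].
\]
The quotient in brackets is a finite Blaschke product of degree $n-1$. It takes the value $1$ at $n-1$ distinct points of the unit circle, one of which is $\lambda=1$. The other $n-2$ points give all the roots of $B_n$. These roots are therefore simple, which proves (c), and they have $\lambda=e^{i\psi}$ with $0<\psi<2\pi$.

At a common root, setting $x=\pm1$ in \eqref{common} gives $\lambda^n=-(1-s)/s$. As $|\lambda|=1$, we get $s=\frac12$ and $\lambda^n=-1$. Then $B_n=0$ says that $C(\lambda)=C(\bar\lambda)$, or
\[
\sum_{j=1}^{n-1}\frac{\sin j\psi}{j}=0 .
\]
By the Fej\'er-Jackson inequality \cite{Jac} this sum is positive for $0<\psi<\pi$, and hence negative for $\pi<\psi<2\pi$. So $\lambda=-1$, $\xi=0$, and $n$ is odd. The Claim is proved.

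\medskip
Part (b) follows at once, outside the exceptional case. In the exceptional case, the only possible common root of the limits of $A_n/\xi$ and $B_n/\xi$ is $\xi=0$. Their values there are $nA_{n-1}(0)$ and $nB_{n-1}(0)$. These do not both vanish, by the Claim for the even exponent $n-1$.

\medskip
\emph{Proof of} (a). Let $n=2\nu+1$ and $s=\frac12$, and put $\rho=e^{2\pi ir}\neq\pm1$. Then $z=\rho q$, the series \eqref{qexp} are holomorphic in $q$, and
\begin{equation}\label{first}
\begin{gathered}
Z=-2(\rho-\rho^{-1})q+O(q^2),\qquad p_1=-4Z+O(q^2),\\
p=\tfrac13+O(q),\qquad g_2-3p^2=1+O(q).
\end{gathered}
\end{equation}
Up to a non-zero constant, $R$ is the product of the values of $A_n$ at the roots of $B_n$. These roots are simple at $q=0$, and hence holomorphic in $q$. By parity, one of them, say $\xi_0(q)$, vanishes at $q=0$. By the Claim, $A_n$ does not vanish at the others when $q=0$. It remains to show that $A_n(\xi_0(q))$ has a simple zero.

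Let $l_j$ and $m_j$ be the values at $\xi=0$ of $A_j+\frac23B_j$ and of $B_j$. Then
\[
(l_0,l_1,l_2)=(1,\,-Z,\,1+O(q)),\qquad (m_0,m_1,m_2)=(0,0,1).
\]
Each sequence consists of the values on $x^j$ of a linear functional that annihilates the polynomials \eqref{Dx}. Let $u_j$ be either sequence. By \eqref{first} and induction, $u_j=O(q)$ for odd $j$. For odd $k$, formula \eqref{Dx} then gives
\[
(k+2)(u_{k+3}-u_{k+1})=k(u_{k+1}-u_{k-1})+O(q).
\]
Hence
\[
l_{2j}=1+O(q),\qquad m_{2j}=h_j+O(q),\qquad h_j\df\sum_{i=1}^j\frac1{2i-1}.
\]
For $k=2j$ it gives
\[
(2j+2)(u_{2j+3}-u_{2j+1})-2j(u_{2j+1}-u_{2j-1})=8Z(4j+1)u_{2j}+O(q^2).
\]
Summing twice, we get
\[
u_n=u_1+4Z\sum_{j=1}^{\nu}\frac1j\sum_{i=0}^{j-1}(4i+1)u_{2i}+O(q^2).
\]
Therefore
\begin{equation}\label{det}
l_nm_{n-1}-m_nl_{n-1}=Z\Big[-h_\nu+4\sum_{j=1}^{\nu}\frac1j\sum_{i=0}^{j-1}(4i+1)(h_\nu-h_i)\Big]+O(q^2).
\end{equation}
Every term of the double sum is positive, and the term with $j=1$ equals $h_\nu$. So the bracket is at least $3h_\nu>0$.

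Finally, $B_n=m_n+nm_{n-1}\xi+O(\xi^2)$ and $A_n+\frac23B_n=l_n+nl_{n-1}\xi+O(\xi^2)$. Thus
\[
A_n(\xi_0)=\frac{l_nm_{n-1}-m_nl_{n-1}}{m_{n-1}}+O(q^2).
\]
By \eqref{first} and \eqref{det}, this has a simple zero at $q=0$. \qed

\begin{thebibliography}{99}

\bibitem{Lem} G. Lema\^itre, L'univers en expansion, \emph{Ann. Soc. Sci. Bruxelles A} 53 (1933), 51--85.

\bibitem{DW1} J. D'Ambroise and F. L. Williams, Parametric solution of certain nonlinear differential equations in cosmology, \emph{J. Nonlinear Math. Phys.} 18 (2011); arXiv:1202.4422.

\bibitem{DW2} J. D'Ambroise and F. L. Williams, Parametric solution of certain nonlinear differential equations in cosmology II, arXiv:1208.4812 (2012).

\bibitem{CGLY} S. Chen, G. W. Gibbons, Y. Li and Y. Yang, Friedmann's equations in all dimensions and Chebyshev's theorem, arXiv:1409.3352 (2014).

\bibitem{FJD} V. Faraoni, S. Jose and S. Dussault, Multi-fluid cosmology in Einstein gravity: analytical solutions, arXiv:2107.12488 (2021).

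\bibitem{PvdP} F. Pappalardi and A. J. van der Poorten, Pseudo-elliptic integrals, units, and torsion, arXiv:math/0403228 (2004).

\bibitem{Blake} S. Blake, A generalisation of Goursat's algorithm for integration in finite terms, arXiv:2604.27806 (2026).

\bibitem{MZ} D. Masser and U. Zannier, Torsion points, Pell's equation, and integration in elementary terms, \emph{Acta Math.} 225 (2020), 227--312.

\bibitem{Dah} S. Dahmen, \emph{Counting integral Lam\'e equations with finite monodromy by means of modular forms}, Master's thesis, Utrecht University, 2003.

\bibitem{LW} C.-S. Lin and C.-L. Wang, Mean field equations, hyperelliptic curves and modular forms: II, arXiv:1502.03295 (2015).

\bibitem{Og} D. Oganesyan, Abel pairs and modular curves, arXiv:1602.06474 (2016).

\bibitem{Sch} H. Schmidt, Relative Manin-Mumford in additive extensions, \emph{Trans. Amer. Math. Soc.} 371 (2019), 6463--6486.

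\bibitem{Hecke} E. Hecke, Zur Theorie der elliptischen Modulfunktionen, \emph{Math. Ann.} 97 (1927), 210--242.

\bibitem{Ros} M. Rosenlicht, Integration in finite terms, \emph{Amer. Math. Monthly} 79 (1972), 963--972.

\bibitem{LZ} S. Lando and A. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\bibitem{Hin} M. Hindry, Autour d'une conjecture de Serge Lang, \emph{Invent. Math.} 94 (1988), 575--603.

\bibitem{Col} R. Coleman, The universal vectorial bi-extension and $p$-adic heights, \emph{Invent. Math.} 103 (1991), 631--650.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th edition, Cambridge University Press, 1927.

\bibitem{FS} G. Frobenius and L. Stickelberger, \"Uber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten, \emph{J. Reine Angew. Math.} 92 (1882), 311--327.

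\bibitem{Jac} D. Jackson, \"Uber eine trigonometrische Summe, \emph{Rend. Circ. Mat. Palermo} 32 (1911), 257--262.

\end{thebibliography}

\end{document}
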